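# CM cycles along a Shimura curve: all real quadratic fields and all Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard showed that certain Fourier coefficients of a Hilbert modular form of weight 3/2 are arithmetic intersection numbers of CM cycles with a Shimura curve inside a Shimura surface. We prove this for every real quadratic field and every Fourier coefficient, including the constant term. We also prove Howard's conjecture on the local intersection multiplicities.

## 1. Introduction

Let $B_0$ be an indefinite quaternion division algebra over $\mathbb Q$ of discriminant $D$, with maximal order $\mathcal O_{B_0}$. Let $F$ be a real quadratic field of discriminant $d_F$, and put $B=B_0\otimes F$ and $\mathcal O_B=\mathcal O_{B_0}\otimes\mathcal O_F$. The functor $A_0\mapsto A_0\otimes\mathcal O_F$ embeds the integral Shimura curve $\mathcal M_0$ in an arithmetic threefold $\mathcal M$ of polarized abelian fourfolds with $\mathcal O_B$-action. For totally positive $\alpha\in\mathcal O_F$, let $\mathcal Y(\alpha)\to\mathcal M$ classify $\mathcal O_B$-linear endomorphisms $x$ with $x^\dagger=-x$ and $x^2=-\alpha$.

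Kudla, Rapoport and Yang [KRY] attach to $B_0$ the central derivative $\widehat\phi_2$ of a genus two Siegel Eisenstein series. Its restriction to the Hilbert half-space of $F$ is a Hilbert modular form of weight $3/2$,
$$i_F^*\widehat\phi_2=\sum_{\alpha\in\mathcal O_F}c(\alpha,v)\,q^\alpha ,$$
where $v=(v_1,v_2)$ is the imaginary part of the variable.

### Previous results

Howard constructed codimension two arithmetic classes $\widehat{\mathcal Y}(\alpha,v)$ and proved
$$\widehat{\deg}_{\mathcal M_0}\widehat{\mathcal Y}(\alpha,v)=c(\alpha,v)\tag{1.1}$$
under three hypotheses:

- **(a)** every prime dividing $D$ splits in $F$;
- **(b)** $\alpha$ is totally positive;
- **(c)** either $F(\sqrt{-\alpha})/\mathbb Q$ is not biquadratic [H1], or $2$ splits in $F$ and $\alpha$ is prime to the different [H2, H3].

He reduced the removal of (c) to a local conjecture [H2, Conjecture 6.3], and proposed the removal of (b) as the next step. Later pullback formulas treat ordinary Chow groups at primes of good reduction [Ma], or embeddings of orthogonal Shimura varieties coming from quadratic subspaces [H4]. To my knowledge, none of (a), (b), (c) has been removed.

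### New results

In §4 we define $\widehat{\mathcal Y}(\alpha,v)$ for all $F$ and $\alpha$, extending Howard's definition.

**Theorem A.** *The identity (1.1) holds for every real quadratic field $F$, every $\alpha\in\mathcal O_F$ and every totally positive $v$. Hence*
$$\sum_{\alpha\in\mathcal O_F}\widehat{\deg}_{\mathcal M_0}\widehat{\mathcal Y}(\alpha,v)\,q^\alpha=i_F^*\widehat\phi_2 .$$

Without (a), the order $\mathcal O_B$ is not maximal and $B$ may be split. So the theorem also covers compact Shimura curves in Hilbert modular surfaces.

The stack $\mathcal Y(\alpha)\times_{\mathcal M}\mathcal M_0$ is a disjoint union of the cycles $\mathcal Z(T)$ of [KRY]. If $T$ has rank one, then $\mathcal Z(T)$ is a CM divisor $\mathcal Z(t)$, and the intersection is improper.

**Theorem B** (Howard's Conjecture 6.3). *Let $p\nmid D$, let $T$ have rank one, and let $P\in\mathcal Z(T)(\overline{\mathbb F}_p)$. Let $R_Y$ be the completed strict local ring of $\mathcal Y(\alpha)$ at $P$, and let $g$ be a local equation of $\mathcal M_0$. Then*
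$$\sum_{\mathfrak p}\operatorname{length}(R_{Y,\mathfrak p})\cdot\operatorname{length}\big(R_Y/(\mathfrak p,g)\big)=\frac12\,\Gamma_p(T)\operatorname{ord}_p\frac{4N(\alpha)}{t},$$
*where $\mathfrak p$ runs over the minimal primes not containing $g$.*

Here $N=N_{F/\mathbb Q}$ and
$$\Gamma_p(T)=m_0\,\frac{p^{c+1}-1-\chi(p^c-1)}{p-1}.$$
In this formula $p^c$ is the $p$-part of the conductor of $\mathbb Z[\sqrt{-t}]$, and $\chi$ and $m_0$ are the Kronecker symbol and ramification index of $\mathbb Q(\sqrt{-t})$ at $p$.

Theorem B is the missing input for removing (c) by Howard's own argument. Our proof of Theorem A is different and does not use [H3]. We do not prove that the Chow-valued generating series is itself modular.

### A correction

In [H2], $\mathcal M$ is stated to be regular. In fact it has an ordinary double point at each node of $\mathcal M_0$, and $\mathcal M_0$ is not Cartier there. This follows from Proposition 3.2, and is also visible in the product uniformization of [H2, §7]. We therefore compute degrees along $\mathcal M_0$ on a small resolution.

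### Method

We never determine the components of $\mathcal Y(\alpha)$. Near an improper intersection the cycle has equations $f=g\kappa=0$, where $g=0$ defines $\mathcal M_0$. Only the restriction of $\kappa$ to $f=g=0$ matters. This restriction is a first derivative, and it can be computed over $\mathbb C$.

We use Fulton's residual intersections [Fu, Ch. 9] and the pure cycles of Kudla and Rapoport [KR]. The obstruction theory is a classical version of the one in [Ma]. The archimedean argument adapts [H2, §5].

## 2. Notation and the theorem of Kudla–Rapoport–Yang

Chow groups have rational coefficients. All counts, degrees and integrals on stacks are weighted by inverse orders of automorphism groups.

Fix a basis $\varpi_1,\varpi_2$ of $\mathcal O_F$, and let $\sigma_1,\sigma_2$ be the real embeddings of $F$. Identify $B_0\otimes\mathbb R=M_2(\mathbb R)$. Writing $y=\operatorname{Im}z$, put
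$$X_0=\mathbb C\smallsetminus\mathbb R,\qquad X=\{(z_1,z_2)\in X_0^2: y_1y_2>0\}.$$
Let $\Gamma_0=\mathcal O_{B_0}^\times$, and let $\Gamma\subset\mathcal O_B^\times$ consist of the units of reduced norm $\pm1$. Then $\mathcal M_0(\mathbb C)=[\Gamma_0\backslash X_0]$.

### Lattices

Let $L_0$ be the trace zero part of $\mathcal O_{B_0}$, with the anisotropic form $Q(s)=-s^2$. Put $L=L_0\otimes\mathcal O_F$. For $x=s_1\varpi_1+s_2\varpi_2\in L$, let $T(x)$ be the Gram matrix of $(s_1,s_2)$, normalized to have diagonal entries $Q(s_j)$. Then $Q(x)=\alpha$ if and only if $T(x)$ lies in
$$\Sigma(\alpha)=\Big\{T\text{ symmetric and half-integral}:\ \sum T_{jk}\varpi_j\varpi_k=\alpha\Big\}.$$

A matrix $T\in\Sigma(\alpha)$ of rank one is $t\,(n_jn_k)$, with $t\in\mathbb Z$ and $n_1,n_2$ coprime integers. Put $\beta=n_1\varpi_1+n_2\varpi_2$ and $\beta_k=\sigma_k(\beta)$. Then $\alpha=t\beta^2$ and $\mathcal O_F/\mathbb Z\beta\cong\mathbb Z$. The vectors with $T(x)=T$ are the $x=\beta s$ with $s\in L_0$ and $Q(s)=t$.

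Fix $v$ and put
$$x_k=\sqrt{v_k}\,\sigma_k(x)\in L_0\otimes\mathbb R,\qquad \mathbf v=\Big(\sum_l v_l\,\sigma_l(\varpi_j\varpi_k)\Big)_{j,k}.$$
Thus $\det\mathbf v=d_Fv_1v_2$.

### Kudla's Green functions

For nonzero $s=\begin{pmatrix}a&b\\c&-a\end{pmatrix}\in L_0\otimes\mathbb R$, put
$$\zeta_s(z)=b+2az-cz^2,\qquad r(s,z)=\frac{|\zeta_s(z)|^2}{2y^2}.$$
Let $\Omega$ be $1/2\pi$ times the hyperbolic area form, and define
$$\xi(s)=\int_1^\infty e^{-2\pi ur}\,\frac{du}u,\qquad \varphi(s)=\big(4\pi(r+2Q(s))-1\big)e^{-2\pi r}\,\Omega .$$
If $Q(s)>0$, then $\zeta_s$ has one zero $z^\pm(s)$ in each half-plane. Otherwise it has no zero in $X_0$. If $\delta(s)$ denotes the current of these zeros, then $dd^c\xi(s)+\delta(s)=\varphi(s)$. Near a zero $z_0$,
$$\xi(s,z)=-\log\big(4\pi e^\gamma Q(s)|z-z_0|^2/y^2\big)+o(1),\tag{2.1}$$
where $\gamma$ is Euler's constant.

### The Fourier coefficients

The stack $\mathcal M_0$ is regular, proper and semistable over $\mathbb Z$, and smooth over $\mathbb Z[1/D]$. The metrized Hodge bundle $\widehat\omega$ of [KRY] is its relative dualizing sheaf with the metric
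$$\|dz\|^2=\frac{Dy^2}{\pi e^\gamma}\tag{2.2}$$
[H2, Propositions 4.2 and 4.4]. The stack $\mathcal Z(t)$ classifies special endomorphisms with $Q(s)=t$, and is empty for $t<0$. We write $\deg\mathcal Z(t)$ for its generic degree. The stack $\mathcal Z(T)$ classifies pairs of special endomorphisms with Gram matrix $T$.

By [KRY, Theorem B], the coefficients $c(T,\mathbf v)$ of $\widehat\phi_2$ are the following arithmetic degrees. See [KRY, Ch. 6 and §7.1]; compare [H2, §8].

**(K1)** If $T>0$ has diagonal $(t_1,t_2)$, then $\mathcal Z(T)$ is vertical, and
$$c(T,\mathbf v)=\sum_p\chi_p(T)\log p .$$
Here $\chi_p(T)$ is the Euler characteristic of $\mathcal O_{\mathcal Z(t_1)}\otimes^{\mathbb L}\mathcal O_{\mathcal Z(t_2)}$ along the part of $\mathcal Z(T)$ above $p$.

**(K2)** If $T$ is nonsingular and not positive definite, then
$$c(T,\mathbf v)=\sum_{\substack{x\in\Gamma_0\backslash L\\T(x)=T}}\frac1{2|\Gamma_{0,x}|}\int_{X_0}\xi(x_1)*\xi(x_2).$$
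Here $\xi(x_1)*\xi(x_2)=\xi(x_1)\delta(x_2)+\varphi(x_1)\xi(x_2)$. Its integral is symmetric in $x_1,x_2$.

**(K3)** If $T$ has rank one and $w=\operatorname{tr}(T\mathbf v)/t=v_1\beta_1^2+v_2\beta_2^2$, then
$$c(T,\mathbf v)=-h_{\widehat\omega}(\mathcal Z(t))-J(t,w)+\frac12\deg\mathcal Z(t)\,\log\frac{w}{D\det\mathbf v},$$
where
$$J(t,w)=\frac12\int_{\mathcal M_0(\mathbb C)}\sum_{s\in L_0,\ Q(s)=t}\xi(\sqrt w\,s)\,\Omega .$$

**(K4)** $c(0,\mathbf v)=\langle\widehat\omega,\widehat\omega\rangle+\frac12\deg(\omega)\log(D^2\det\mathbf v)$.

Restricting the Fourier expansion gives
$$c(\alpha,v)=\sum_{T\in\Sigma(\alpha)}c(T,\mathbf v).\tag{2.3}$$

## 3. The threefold near the Shimura curve

The moduli problem of [H2, §2] makes sense without (a). It classifies abelian fourfolds with an $\mathcal O_B$-action satisfying the Kottwitz condition, together with a compatible polarization whose kernel is the torsion subgroup for the different of $F$.

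The connected component $[\Gamma\backslash X]$ of its complex fibre receives $\mathcal M_0(\mathbb C)$, so it is defined over $\mathbb Q$. Let $\mathcal M$ be its Zariski closure. This is an integral, separated Deligne–Mumford stack of dimension three, flat and of finite type over $\mathbb Z$. Under (a) it is Howard's stack.

**Lemma 3.1.** *The map $i:\mathcal M_0\to\mathcal M$ is a closed immersion.*

*Proof.* It is proper, so it suffices to prove that it is fully faithful. Write $\mathcal O_F=\mathbb Z[\varpi]$, and let $m$ be the minimal polynomial of $\varpi$.

Over a connected base, an isomorphism $A_0\otimes\mathcal O_F\to A_0'\otimes\mathcal O_F$ has the form $f_0+f_1\varpi$ with $f_j\in\operatorname{Hom}_{\mathcal O_{B_0}}(A_0,A_0')$. On this module $q(f)=f^\dagger f$ is a positive definite integral quadratic form. Compatibility with polarizations says $q(f_0+f_1\varpi)=1$. Hence
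$$q(f_0+uf_1)-1=q(f_1)\,m(u)$$
as polynomials in $u$. For real $u$ the left side is at least $-1$, while $m$ has minimum $-d_F/4<-1$. So $f_1=0$. ∎

Let $\mathcal H$ be the first de Rham homology of the universal fourfold, with Hodge filtration $\mathcal F$. Let $\mathcal M^\circ\subset\mathcal M$ be the open substack on which

- $\mathcal H$ is locally free of rank one over $\mathcal O_B\otimes\mathcal O_{\mathcal M}$, and
- $\mathcal H/\mathcal F$ is locally free over $\mathcal O_F\otimes\mathcal O_{\mathcal M}$.

It contains the generic fibre. It also contains $\mathcal M_0$, because the homology $\mathcal H_0$ of the universal surface is locally free of rank one over $\mathcal O_{B_0}\otimes\mathcal O_{\mathcal M_0}$. For $p\nmid D$ this is Morita equivalence. For $p\mid D$ it holds because a uniformizer of $\mathcal O_{B_0,p}$ has cokernel of length one on each graded piece of the Dieudonné module [BC, II.5].

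On $\mathcal M^\circ$, define $\mathcal E$ to be the *image* of the natural map
$$\rho:\mathcal End_{\mathcal O_B}(\mathcal H)\longrightarrow\mathcal Hom(\mathcal F,\mathcal H/\mathcal F).$$
Define $\mathcal E_0$ on $\mathcal M_0$ in the same way.

**Proposition 3.2.**

1. *The sheaf $\mathcal E$ is locally free of rank two. The Kodaira–Spencer map induces $\mathcal E_0\cong\omega^{-1}$. We have $i^*\mathcal E=\mathcal E_0\otimes\mathcal O_F$, compatibly with $\rho$.*
2. *Over $\mathbb Z[1/D]$, the stack $\mathcal M^\circ$ is smooth, $\mathcal E$ is a subbundle of $\mathcal Hom(\mathcal F,\mathcal H/\mathcal F)$, and Kodaira–Spencer identifies $\mathcal E$ with the tangent bundle. The same holds for $\mathcal E_0$ away from the nodes of $\mathcal M_0$.*
3. *The stack $\mathcal M^\circ$ is smooth at every point of $\mathcal M_0$ that is not a node. At a node its completed strict local ring is $R'/(u_0w_1+u_1w')$, where $R'$ is regular with regular parameters $u_0,u_1,w',w_1$. There $\mathcal M_0$ is given by $u_1=w_1=0$.*

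*Proof.* We use the method of local models, as in [DP]. Let $(R,\mathfrak m)$ be the completed strict local ring at $P\in\mathcal M^\circ(\overline{\mathbb F}_p)$. It has dimension three and is flat over $W=W(\overline{\mathbb F}_p)$. Put $R_F=\mathcal O_F\otimes R$.

Modulo $(p,\mathfrak m^2)$, the crystal structure trivializes $\mathcal H$. Choose an $\mathcal O_B\otimes R$-generator $a$ of $\mathcal H$ that is constant in this trivialization. If $P\in\mathcal M_0$, first make such a choice in $\mathcal H_0$, and require $a$ to extend it. The two requirements agree where both apply, so this is possible. The value of $a$ at $P$ can be any generator.

*Case $p\nmid D$.* Here $\mathcal O_{B_0}\otimes W=M_2(W)$. Under Morita equivalence, $a$ gives an $R_F$-basis $a',b'$, and $\mathcal F$ becomes a direct summand of rank one. For a suitable value of $a$ at $P$, this summand is spanned by $b'+ua'$, with $u=u_0+u_1\varpi\in R_F$.

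By Grothendieck–Messing theory, a first order deformation of $P$ is determined by its Hodge filtration. So $u_0,u_1$ generate $R$ topologically over $W$. Since $\dim R=3$, the ring $R$ is a power series ring in two variables.

The map $\rho$ surjects onto the $\mathcal O_B$-linear maps $\mathcal F\to\mathcal H/\mathcal F$, which form a direct summand isomorphic to $R_F$. The Kodaira–Spencer map at $P$ is $du$, so it is an isomorphism.

*Case $p\mid D$.* The algebra $\mathcal O_{B_0}\otimes W$ is generated by complementary idempotents $\epsilon_0,\epsilon_1$ and an element $\Pi$, with $\Pi^2=p$ and $\Pi\epsilon_0=\epsilon_1\Pi$. The module $\epsilon_j\mathcal H$ has $R_F$-basis $a_j=\epsilon_ja$ and $b_j=\Pi a_{1-j}$. Its direct summand $\epsilon_j\mathcal F$ has rank one, as one sees after inverting $p$.

Choose $a$ at $P$ so that $a_j$ generates $\epsilon_j(\mathcal H/\mathcal F)$. Over each residue field, this only requires $a_j$ to avoid two lines in a plane. Then $\mathcal F$ has basis
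$$b_0+ua_0,\qquad b_1+wa_1\qquad(u,w\in R_F),$$
and stability under $\Pi$ says that $uw=p$.

Consider the $\mathcal O_B$-linear endomorphism $a_j\mapsto\lambda_ja_j+\mu_jb_j$. It sends $b_{1-j}$ to $\lambda_jb_{1-j}+p\mu_ja_{1-j}$. Modulo $\mathcal F$, it therefore sends the two basis vectors of $\mathcal F$ to
$$\ell u\,a_0\quad\text{and}\quad-\ell w\,a_1,\qquad\text{where }\ \ell=\lambda_0-\lambda_1-u\mu_0+w\mu_1 .$$
Since $u$ is not a zero divisor, $\mathcal E\cong R_F$ and $\rho$ is the linear form $\ell$.

In both cases the same computations apply on $\mathcal M_0$, with $\mathbb Z$ in place of $\mathcal O_F$. Our choice of $a$ then gives $i^*\mathcal E=\mathcal E_0\otimes\mathcal O_F$. Away from the nodes we get the isomorphism $\omega^{-1}\cong\mathcal E_0$. It extends over the nodes because both sides are line bundles on a regular surface.

It remains to prove (3) for $p\mid D$. As before, the coordinates of $u=u_0+u_1\varpi$ and $w=w_0+w_1\varpi$ generate $R$ topologically. The functions $u_1,w_1$ vanish on $\mathcal M_0$. If $u_0$ is a unit, then $w=p/u$, so $R$ is a power series ring in two variables. The same holds if $w_0$ is a unit.

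Otherwise, write $\varpi^2=m_1\varpi+m_2$ and $w'=w_0+m_1w_1$. The equation $uw=p$ becomes
$$u_0w_0+m_2u_1w_1=p,\qquad u_0w_1+u_1w'=0 .$$
The first equation defines a regular quotient $R'$ of $W[[u_0,u_1,w_0,w_1]]$. The second cuts out a three-dimensional domain in $R'$, since its leading form is irreducible. This domain surjects onto $R$, so it equals $R$. Its quotient by $(u_1,w_1)$ is the two-dimensional domain $W[[u_0,w_0]]/(u_0w_0-p)$, which must be the local ring of $\mathcal M_0$. ∎

Blow up $\mathcal M^\circ$ along the fractional ideal dual to the ideal of $\mathcal M_0$. Let $\widetilde{\mathcal M}$ be the regular locus of the result. It has the same generic fibre as $\mathcal M$. We do not compactify it, since this would not affect degrees along the proper stack $\mathcal M_0$.

**Lemma 3.3.** *The map $i$ lifts to an embedding of $\mathcal M_0$ as a Cartier divisor in $\widetilde{\mathcal M}$.*

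*Proof.* Only the nodes need attention. There the fractional ideal is $u_1^{-1}(u_0,u_1)$. The two charts of the blow-up are
$$u_1=gu_0,\ \ w_1=-gw'\qquad\text{and}\qquad u_0=g'u_1,\ \ w'=-g'w_1 .$$
Both are regular along the fibre over the node. The strict transform of $\mathcal M_0$ is the divisor $g=0$ in the first chart, and it maps isomorphically to $\mathcal M_0$. ∎

## 4. The arithmetic classes

### 4.1. The cycle

Let $\alpha$ be totally positive. The map $\mathcal Y(\alpha)\to\mathcal M$ is finite and unramified.

To work at a prime $p$, we add a full level $n$ structure, with $n$ large and prime to $p$. At the end we divide by the degree of this cover. This replaces $\mathcal M_0\subset\widetilde{\mathcal M}$ by quasi-projective $\mathbb Z[1/n]$-schemes $S\subset U$, with $S$ projective.

For large $n$, each connected component $Y$ of the pullback of $\mathcal Y(\alpha)$ is a closed subscheme of $U$. Indeed, $x|_{A[n]}$ is constant on $Y$. By positivity of the Rosati form, two endomorphisms with $x^\dagger x=\alpha$ that are congruent modulo a large $n$ are equal. So $Y\to U$ is a finite monomorphism. The same applies to the finitely many $\mathcal Z(t)$ used below.

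Let $I$ be the ideal of $Y$. The de Rham realization of $x$ extends canonically to an endomorphism $\tilde x$ of $\mathcal H$ over $V(I^2)$. By Grothendieck–Messing theory [Me, MM], $Y$ is the locus in $V(I^2)$ where $\tilde x$ preserves $\mathcal F$.

Define $Y^\flat\subset V(I^2)$ to be the zero scheme of $\rho(\tilde x)$, *viewed as a section of $\mathcal E$*. Then $Y^\flat\subset Y$, with equality over $\mathbb Z[1/D]$ by Proposition 3.2(2).

Let $o=o(x)$ be any local lift of $\rho(\tilde x)$ to a section of $\mathcal E$ on $U$. The ideal of $Y^\flat$ is $I^\flat=(o)+I^2$, and it contains $I$. Hence $I^\flat=(o)+I\cdot I^\flat$. By Nakayama's lemma, **$Y^\flat$ is the zero scheme of $o$ near $Y$**. The resulting surjection
$$\mathcal E^\vee|_{Y^\flat}\longrightarrow I^\flat/(I^\flat)^2\tag{4.1}$$
does not depend on the lift.

For $V\to U$ with $V$ of pure dimension $d$, (4.1) embeds the normal cone of $V\times_UY^\flat$ in $\mathcal E$. Intersecting with the zero section gives
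$$\mathbf e(Y^\flat,\mathcal E)\cap[V]\in\mathrm{CH}_{d-2}(V\times_UY^\flat).$$
We use three standard properties of this construction ([St]; see also [Fu, §§6.1–6.3, 14.1]).

- It commutes with proper push-forward, flat pullback and intersection with Cartier divisors.
- If (4.1) comes from an intersection of two Cartier divisors, it gives their refined product.
- If $V\times_UY^\flat$ is a Cartier divisor $\Delta$, it gives $(c_1(\mathcal E)-\Delta)\cdot\Delta$.

The generic fibre of $Y^\flat$ is finite, so all rational equivalences between 1-cycles on $Y^\flat$ are vertical. Thus $\sum_Y\mathbf e(Y^\flat,\mathcal E)\cap[U]$ has a well defined horizontal part, and a part above $p$ defined up to vertical rational equivalence. Push these down to $\widetilde{\mathcal M}$ and divide by the degree of the cover. The result is independent of $n$, and the vertical part vanishes for almost all $p$. Together these parts define a 1-cycle $\mathcal C(\alpha)$ on $\widetilde{\mathcal M}$.

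If $\alpha$ is not totally positive, put $\mathcal C(\alpha)=0$.

The same construction with $\mathcal E_0$ gives $\mathcal Z^\flat(t)\subset\mathcal Z(t)$. On $S$ it is locally cut out by one nonzero equation $o(s)$, so it is a Cartier divisor. It equals $\mathcal Z(t)$ away from the nodes, so the two have the same 1-cycle.

### 4.2. The Green current

For $0\ne x\in L$, define a current on $X$ by
$$\xi(x_1,x_2)=\pi_1^*\xi(x_1)\wedge\pi_2^*\delta(x_2)+\pi_1^*\varphi(x_1)\wedge\pi_2^*\xi(x_2).$$
Put
$$\Xi(\alpha,v)=\sum_{0\neq x\in L,\ Q(x)=\alpha}\xi(x_1,x_2).$$
If $\sigma_1(\alpha)<0<\sigma_2(\alpha)$, we interchange the two factors in this definition. With this convention, $\Xi(\alpha,v)$ is a smooth form unless $\alpha$ is totally positive.

The form $Q(s)+r(s,z)$ is positive definite in $s$. So on compact sets the masses of the terms decay like a Gaussian in $x$, and the series converges absolutely. For $\alpha=0$, the logarithmic growth of $\xi(x_2)$ as $x_2\to0$ is harmless, since $|x_1||x_2|$ is bounded below on $L\smallsetminus\{0\}$.

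**Definition.** For $\alpha\neq0$, put
$$\widehat{\mathcal Y}(\alpha,v)=(\mathcal C(\alpha),\Xi(\alpha,v))\in\widehat{\mathrm{CH}}{}^2(\widetilde{\mathcal M}).$$
For $\alpha=0$, put
$$\widehat{\mathcal Y}(0,v)=\widehat c_2(\mathcal E,\|\cdot\|_v)+(0,\Xi(0,v)).$$

Here $\widehat c_2$ is the arithmetic Chern class [GS]. The metric on $\mathcal E_{\mathbb C}=T_X$ makes the vectors $\partial_k=\partial/\partial z_k$ orthogonal, with
$$\|\partial_k\|_v^2=\pi e^\gamma v_k/y_k^2 .$$
The curvature of $\widehat c_2$ is $\pi_1^*\Omega\wedge\pi_2^*\Omega$, which is the $x=0$ term of the Kudla–Millson theta series.

### 4.3. Comparison with Howard's class

Assume (a) and (b). The Green current is that of [H2, §3]. The stacks $\mathcal M$ and $\widetilde{\mathcal M}$ agree outside finitely many closed points of $\mathcal M$. This follows from [DP] at $p\mid d_F$, and from the uniformization by a product of two Drinfeld spaces at $p\mid D$.

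Over $\mathbb Z[1/D]$, the stack $\mathcal Y(\alpha)$ has dimension at most one [H1, Proposition 3.3.1]. So $o$ is a regular section, and $\mathcal C(\alpha)$ is the fundamental cycle, as in Howard's definition.

At $p\mid D$, Howard writes the formal completion of $Y$ as $\mathfrak M^1\cap\mathfrak M^2$, where $\mathfrak M^k$ is pulled back from a special cycle on the $k$-th Drinfeld space. He takes the codimension two class of the perfect complex $\mathcal O_{\mathfrak M^1}\otimes^{\mathbb L}\mathcal O_{\mathfrak M^2}$.

Removing embedded and isolated points from the two special cycles changes this class only in codimension three. It replaces $\mathfrak M^k$ by the Cartier divisor defined by the $k$-th component of $\rho(\tilde x)$. The product of these two divisors is $\mathbf e(Y^\flat,\mathcal E)\cap[U]$. So our class is Howard's construction carried out on $\widetilde{\mathcal M}$.

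### 4.4. The degree along $\mathcal M_0$

Choose a Green function $G$ for $\mathcal M_0(\mathbb C)$ with compact support, and put $c_G=dd^cG+\delta_{\mathcal M_0}$. Metrize $\mathcal N=\mathcal O_{\widetilde{\mathcal M}}(\mathcal M_0)$ by $-\log\|1\|^2=G$.

For an integral curve $C\subset\mathcal M_0$, let $h(C)=\widehat{\deg}(\widehat{\mathcal N}|_C)$. For any other integral curve, let
$$h(C)=\sum_p(C\cdot\mathcal M_0)_p\log p+\tfrac12G(C(\mathbb C)).$$
Extend $h$ linearly. Then
$$\widehat{\deg}_{\mathcal M_0}(C,\Xi)=h(C)+\frac12\int_{\mathcal M(\mathbb C)}\big(\Xi\wedge c_G-G\,(dd^c\Xi+\delta_C)\big).\tag{4.2}$$

This is the formula for $\widehat{\deg}\circ i^*$ from [BGS, §2.3], used in [H2, Lemma 5.4]. It does not require $\widetilde{\mathcal M}$ to be proper. The right side kills $\partial$- and $\bar\partial$-exact currents, since $c_G$ is closed with compact support. It kills $\widehat{\operatorname{div}}(f)$, since $\widehat{\mathcal N}$ extends trivially to a compactification of a finite cover of the surface carrying $f$. If $C(\mathbb C)$ misses $\mathcal M_0$, Stokes' theorem reduces it to
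$$\sum_p(C\cdot\mathcal M_0)_p\log p+\frac12\int_{\mathcal M_0(\mathbb C)}\Xi ,$$
which is the definition in [H2, §2].

## 5. The finite primes

In this section $\alpha$ is totally positive.

### 5.1. The normal derivative

Writing $x=s_1\varpi_1+s_2\varpi_2$ gives, as in [H2, §2],
$$\mathcal Y(\alpha)\times_{\mathcal M}\mathcal M_0=\bigsqcup_{T\in\Sigma(\alpha)}\mathcal Z(T).$$
Only positive semidefinite $T$ occur. In rank one, $\mathcal Z(T)=\mathcal Z(t)$ via $x=\beta s$. Near a point of $\mathcal Z(T)$ we can choose the lift $o$ so that
$$o|_S=\begin{cases}o(s_1)\otimes\varpi_1+o(s_2)\otimes\varpi_2&\text{if }T>0,\\ o(s)\otimes\beta&\text{if }T\text{ has rank one.}\end{cases}\tag{5.1}$$
Indeed, this holds modulo $I^2$ by Proposition 3.2(1) and functoriality of crystals, and $o$ may be changed by any element of $I^2\mathcal E$.

Suppose $T$ has rank one. Let $Z\subset S$ be the part of $Y^\flat\cap S$ indexed by $T$. By (5.1), it is open and closed in the pullback of $\mathcal Z^\flat(t)$.

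Let $g$ be a local equation of $S$. Choose a local basis of $\mathcal E$ whose first vector restricts on $S$ to a generator of $\mathcal E_0\otimes\beta$. Then (5.1) says that
$$o=(f,\,g\kappa),\qquad Z=V(f,g)\tag{5.2}$$
for some functions $f,\kappa$. The sequence $f,g$ is regular.

The derivative $do:N_{Z/U}\to\mathcal E|_Z$ does not depend on the lift. It maps $N_{Z/S}$ isomorphically onto $\mathcal E_0\otimes\beta$. Passing to quotients gives a map of line bundles on $\mathcal Z^\flat(t)$,
$$\eta_T:\mathcal N\longrightarrow\mathcal E_0\otimes(\mathcal O_F/\mathbb Z\beta)\cong\omega^{-1}.$$
Locally it is multiplication by $\kappa$.

**Lemma 5.1.** *At every complex point of $\mathcal Z(t)$,*
$$\eta_T(\partial_1)=\pm2\sqrt{-t}\;N(\beta)\,d_F^{-1/2}\,\partial_z .$$

*Proof.* On $X$ the bundle $\mathcal H$ is constant, and $X$ is open in the space $\mathbb P^1\times\mathbb P^1$ of Hodge filtrations. Under Kodaira–Spencer, $\rho(x)$ is the vector field by which $x$ moves the filtration. Up to sign, this field is
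$$\zeta_{\sigma_1(x)}(z_1)\,\partial_1+\zeta_{\sigma_2(x)}(z_2)\,\partial_2 .$$
At a zero of $\zeta_s$ we have $(\zeta_s')^2=-4Q(s)$. So for $x=\beta s$ we get $do(\partial_1)=\pm2\sqrt{-t}\,\beta_1\partial_1$.

An isomorphism $\mathcal O_F/\mathbb Z\beta\to\mathbb Z$ is given by
$$a\mapsto\frac{\sigma_1(a)\beta_2-\sigma_2(a)\beta_1}{\sqrt{d_F}} .$$
The induced map on tangent vectors sends $\partial_1$ to $\beta_2d_F^{-1/2}\partial_z$. ∎

The same derivative computation shows that $\mathcal Y(\alpha)_{\mathbb Q}$ and $\mathcal Z(t)_{\mathbb Q}$ are reduced.

### 5.2. Proof of Theorem B

Over $\mathbb Z[1/D]$, Proposition 3.2(2) gives
$$\mathcal N|_{\mathcal M_0}=\mathcal E_0\otimes(\mathcal O_F/\mathbb Z)\cong\omega^{-1},\qquad \partial_1\mapsto d_F^{-1/2}\partial_z .$$
So $\eta_T$ becomes a function on $\mathcal Z(t)[1/D]$. This Cartier divisor has no vertical components [KRY, Proposition 3.4.5]. It is therefore flat over $\mathbb Z[1/D]$, and its generic fibre is reduced. Lemma 5.1 now gives the integral identity
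$$\eta_T^2=-4tN(\beta)^2=-4N(\alpha)/t .$$

Let $R$ be the completed strict local ring of $\mathcal M$ at $P$. The ring $R/(f,g)$ of $\mathcal Z(t)$ is free of rank $\Gamma_p(T)$ over $W$. This is the usual count of Serre–Tate and quasi-canonical lifts; see [KRY, §7.7] or [H2, proofs of Propositions 6.4 and 6.5]. Hence
$$\operatorname{length}R/(f,g,\kappa)=\tfrac12\operatorname{length}R/(f,g,\kappa^2)=\tfrac12\,\Gamma_p(T)\operatorname{ord}_p\frac{4N(\alpha)}t .$$

In particular $f,\kappa,g$ is a system of parameters of the regular ring $R$, and so a regular sequence. The minimal primes of $R_Y=R/(f,g\kappa)$ not containing $g$ are therefore exactly the minimal primes of $R/(f,\kappa)$, with the same multiplicities. The ring $R/(f,\kappa)$ is Cohen–Macaulay of dimension one. So the sum in Theorem B equals $\operatorname{length}R/(f,\kappa,g)$, by [Fu, Lemma A.2.7]. ∎

### 5.3. An excess formula at all primes

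Write
$$\mathcal C(\alpha)=\mathcal C'+\sum_{T\in\Sigma(\alpha),\ \operatorname{rk}T=1}\mathcal Z(t).$$
The generic fibre of $\mathcal C'$ is disjoint from $\mathcal M_0$.

For $T$ of rank one, define $d_p(T)$ as a sum over the components $C$ of $\mathcal Z^\flat(t)$, counted with multiplicity. A horizontal $C$ contributes the $\mathbb Z_p$-length of the cokernel of $\eta_T|_C$. A vertical $C$ above $p$ contributes $\deg(\omega^{-1}\otimes\mathcal N^{-1})|_C$.

**Proposition 5.2.** *For every prime $p$,*
$$(\mathcal C'\cdot\mathcal M_0)_p=\sum_{T\in\Sigma(\alpha),\ T>0}\chi_p(T)+\sum_{T\in\Sigma(\alpha),\ \operatorname{rk}T=1}d_p(T).$$

*Proof.* Fix $Y$ and $T$. The contribution of $T$ can be computed after deleting from $U$ the parts of $Y\cap S$ indexed by other matrices. The remaining part is still proper over $\mathbb Z[1/n]$.

*Suppose $T>0$.* We have
$$S\cdot\big(\mathbf e(Y^\flat,\mathcal E)\cap[U]\big)=\mathbf e(Y^\flat,\mathcal E)\cap[S].$$
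By (5.1), the right side is the product of the Cartier divisors $\mathcal Z^\flat(t_1)$ and $\mathcal Z^\flat(t_2)$ along $\mathcal Z(T)$. Its degree is the Euler characteristic of the derived tensor product of their structure sheaves.

The structure sheaves of $\mathcal Z(t_j)$ and $\mathcal Z^\flat(t_j)$ differ by a sheaf of finite length. On a regular surface, the derived tensor product of such a sheaf with a torsion sheaf has Euler characteristic zero. So the contributions of $T$ add up to $\chi_p(T)$.

*Suppose $T$ has rank one.* Now $Y^\flat\cap S=Z$. Let $b:U'\to U$ be the blow-up of $Z$, with exceptional divisor $E=\mathbb P(N_{Z/U})$. Then $b^*S=S'+E$, where $S'$ is the strict transform.

Dividing $o$ by the equation of $E$ defines a residual subscheme $Y'\subset U'$. It comes with a surjection like (4.1) for the bundle $\mathcal E(-E)$, and neither depends on the lift $o$. By (5.2), $Y'$ lies in the chart $f=g\lambda$, where its equations are
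$$\lambda=\kappa=0.\tag{5.3}$$
In particular $Y'\cap S'=\emptyset$. By Lemma 5.1, $Y'\cap E$ is vertical.

We claim that
$$\mathbf e(Y^\flat,\mathcal E)\cap[U']=(c_1(\mathcal E)-E)\cdot E+\mathbf e(Y',\mathcal E(-E))\cap[U'].\tag{5.4}$$
It suffices to check this after blowing up $Y'$, which turns it into a Cartier divisor $\Delta$. Then (5.4) is the identity
$$(c_1(\mathcal E)-E-\Delta)(E+\Delta)=(c_1(\mathcal E)-E)E+(c_1(\mathcal E)-2E-\Delta)\Delta .$$

The first term on the right of (5.4) pushes forward to $[Z]$, because $E$ is a $\mathbb P^1$-bundle over $Z$ and $\mathcal O(-E)|_E=\mathcal O(1)$. So the second term pushes forward to the part of $\mathcal C'$ coming from $Y$, up to vertical rational equivalence. By the projection formula and $Y'\cap S'=\emptyset$, its intersection number with $S$ is the degree above $p$ of
$$\mathbf e(Y',\mathcal E(-E))\cap[E].$$

The cycle $[E]$ is the sum of the $\mathbb P^1$-bundles $E_C$ over the components $C$ of $Z$, with the same multiplicities. If $C$ is horizontal, then (5.3) is a regular sequence on $E_C$, and the degree is the length of $\mathcal O_C/(\kappa)$ above $p$. If $C$ is vertical, then $E_C$ is a proper surface over $\mathbb F_p$, and the degree is
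$$\int_{E_C}c_2(\mathcal E\otimes\mathcal O(1))=\deg\mathcal E|_C-\deg N_{Z/U}|_C=\deg(\omega^{-1}\otimes\mathcal N^{-1})|_C .$$
The last equality uses $\det i^*\mathcal E\cong\omega^{-2}$ and $N_{Z/S}\cong\omega^{-1}|_Z$. These contributions add up to $d_p(T)$. ∎

## 6. The archimedean place

**Lemma 6.1.** *Let $s\in L_0$ with $Q(s)=t\ne0$, and let $a,b>0$. Put $n_s=2/|\Gamma_{0,s}|$ if $t>0$, and $n_s=0$ if $t<0$. Then, integrating over $[\Gamma_{0,s}\backslash X_0]$,*
$$\int\varphi(\sqrt a\,s)\,\xi(\sqrt b\,s)=n_s\log\frac{a+b}b-\int\xi(\sqrt{a+b}\,s)\,\Omega .$$

*Proof.* If $t>0$, then $r(s,z)=2t\sinh^2d$, where $d$ is the distance to $z^\pm(s)$. If $t<0$, then $r(s,z)=2|t|\cosh^2d$, where $d$ is the distance to the axis of $s$. In that case $\mathbb Q(s)$ is a real quadratic field, so $\Gamma_{0,s}$ acts cocompactly on the axis. In both cases all the integrands decay rapidly.

Put
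$$P_0(w)=\int e^{-2\pi wr}\,\Omega,\qquad P_1(w)=\int4\pi(r+2t)\,e^{-2\pi wr}\,\Omega .$$
Integrating Green's equation for $\xi(\sqrt w\,s)$ gives $wP_1(w)-P_0(w)=n_s$. Since $\xi(\sqrt b\,s)=\int_b^\infty e^{-2\pi ur}\,du/u$, the left side of the lemma is
$$\int_b^\infty\big(aP_1(a+u)-P_0(a+u)\big)\frac{du}u=\int_b^\infty\Big(\frac{a\,n_s}{u(a+u)}-\frac{P_0(a+u)}{a+u}\Big)du .$$
This equals the right side. ∎

We now choose $G$. Put
$$G_0(z_1,z_2)=\psi(z_1,z_2)\log\frac{d_FD\,y_1y_2}{\pi e^\gamma|z_1-z_2|^2},\qquad c_0=dd^cG_0+\delta_{X_0}.$$
Here $\psi$ is a smooth function of the hyperbolic distance from $z_1$ to $z_2$. It equals $1$ near distance zero and has small support.

By Lemma 3.1 and compactness of $\mathcal M_0(\mathbb C)$, we can arrange that the translates of $G_0$ by $\Gamma_0\backslash\Gamma$ have disjoint supports. Let $G$ be their sum.

By (2.2), the normal vector $\partial_1$ then has squared norm $\|\partial_z\|^2/d_F$ in $\widehat{\mathcal N}$. So Lemma 5.1 gives
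$$\|\eta_T\|^2=4tN(\beta)^2.\tag{6.1}$$

For $x\in L$ with $Q(x)$ totally positive, put
$$A(x)=\int_X\big(\xi(x_1,x_2)\wedge c_0-G_0\,\pi_1^*\varphi(x_1)\wedge\pi_2^*\varphi(x_2)\big).$$

**Lemma 6.2.** *We have*
$$A(x)=\sum_\pm\ \lim_{z\to z^\pm(x_2)}\big(\xi(x_1,z)-G_0(z^\pm(x_1),z)\big)+\int_{X_0}\varphi(x_1)\,\xi(x_2).$$

*Proof.* Work on one half-plane. The function $G_0(\cdot,z)$ has compact support. For $Q(s)>0$ and $z\neq z^\pm(s)$, Green's formula gives
$$\int\big(\xi(s)\,c_0(\cdot,z)-G_0(\cdot,z)\,\varphi(s)\big)=\xi(s,z)-G_0(z^\pm(s),z).\tag{6.2}$$
The left side is continuous in $z$. So (6.2) also holds at $z=z^\pm(s)$, with the right side read as a limit.

First use (6.2) with $s=x_1$ and $z=z^\pm(x_2)$. Then use it with $s=x_2$, multiply by $\varphi(x_1)$ in the variable $z$, and integrate. Add the two identities, using the symmetry of $G_0$. The term $-\int G_0(\cdot,z^\pm(x_2))\varphi(x_1)$ occurs on both sides and cancels. What remains is the claim. ∎

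## 7. Proof of Theorem A

By (2.3), it suffices to write the degree as a sum over $T\in\Sigma(\alpha)$ of the quantities (K1)–(K4).

### Totally positive $\alpha$

Compute the arithmetic degree of $\widehat\omega^{-1}\otimes\widehat{\mathcal N}^{-1}$ on $\mathcal Z(t)$ using the section $\eta_T$. By (6.1),
$$h(\mathcal Z(t))+\sum_pd_p(T)\log p=-h_{\widehat\omega}(\mathcal Z(t))+\tfrac12\deg\mathcal Z(t)\log\big(4tN(\beta)^2\big).\tag{7.1}$$
By Proposition 5.2 and (K1), $h(\mathcal C(\alpha))$ is the sum of three parts:

- the terms $c(T,\mathbf v)$ for $T>0$;
- the terms (7.1) for $T$ of rank one;
- the term $\frac12G(\mathcal C'(\mathbb C))$.

Unfold the last term together with the integral in (4.2). The point $(z^\pm(x_1),z^\pm(x_2))$ lies on the diagonal exactly when $T(x)$ has rank one. Also, $G_0$ vanishes on all other translates of the diagonal. We obtain
$$\sum_{\substack{x\in\Gamma_0\backslash L\\Q(x)=\alpha}}\frac{A'(x)}{2|\Gamma_{0,x}|},\qquad A'(x)=\begin{cases}A(x)+\sum_\pm G_0(z^\pm(x_1),z^\pm(x_2))&\text{if }\det T(x)\ne0,\\A(x)&\text{if }\det T(x)=0.\end{cases}$$

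Suppose $\det T(x)\neq0$. Then $T(x)$ is not positive definite, because $L_0$ has signature $(1,2)$. Lemma 6.2 gives $A'(x)=\int_{X_0}\xi(x_1)*\xi(x_2)$. These are exactly the terms (K2).

Suppose $T$ has rank one and $x=\beta s$. Put $a=v_1\beta_1^2$, $b=v_2\beta_2^2$ and $w=a+b$. By (2.1), each limit in Lemma 6.2 equals $-\log(4at\,d_FD)$. The sum of $n_s$ over the $\Gamma_0$-orbits of $s$ is $\deg\mathcal Z(t)$. So by Lemma 6.1, the vectors with $T(x)=T$ contribute
$$\frac12\deg\mathcal Z(t)\,\log\frac{w}{4t\,ab\,d_FD}-J(t,w).\tag{7.2}$$
Now $ab\,d_F=N(\beta)^2\det\mathbf v$. The factor $4tN(\beta)^2$ therefore cancels in the sum of (7.1) and (7.2), and that sum is (K3). This proves (1.1).

### Nonzero $\alpha$ that is not totally positive

Here $\Sigma(\alpha)$ contains no positive semidefinite matrix, and $\Xi(\alpha,v)$ is smooth. Number the real places so that $\sigma_2(\alpha)<0$. The degree is
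$$\frac12\int_{\mathcal M_0(\mathbb C)}\ \sum_{0\neq x\in L,\ Q(x)=\alpha}\varphi(x_1)\,\xi(x_2).\tag{7.3}$$
Sort the terms by $T(x)$ and unfold. A nonsingular $T$ gives (K2), because $\delta(x_2)=0$. A matrix of rank one has $t<0$. By Lemma 6.1 it gives $-J(t,w)$, which is (K3).

### The constant term

The set $\Sigma(0)$ consists of $0$ and of nonsingular indefinite matrices. The class $(0,\Xi(0,v))$ has degree (7.3) with $\alpha=0$. As above, this equals $\sum_{0\neq T\in\Sigma(0)}c(T,\mathbf v)$.

It remains to treat $\widehat c_2$. Let $\overline\Lambda$ be the lattice $\mathcal O_F$ with Gram matrix $D\mathbf v$, viewed as a hermitian bundle on $\operatorname{Spec}\mathbb Z$. Proposition 3.2(1) and (2.2) give an isometry
$$i^*(\mathcal E,\|\cdot\|_v)\cong\widehat\omega^{-1}\otimes\overline\Lambda .$$
We have $\widehat c_1(\overline\Lambda)=(0,-\log(D^2\det\mathbf v))$. Also $\widehat c_2(\overline\Lambda)=0$, since $\widehat{\mathrm{CH}}{}^2(\operatorname{Spec}\mathbb Z)=0$. Functoriality and the formula for twisting by a hermitian line bundle [GS, §4] give
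$$i^*\widehat c_2(\mathcal E,\|\cdot\|_v)=\widehat\omega^2-\widehat\omega\cdot\widehat c_1(\overline\Lambda).$$
The degree of this class is
$$\langle\widehat\omega,\widehat\omega\rangle+\tfrac12\deg(\omega)\log(D^2\det\mathbf v),$$
which is (K4). This completes the proof of Theorem A. ∎
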